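\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\renewcommand{\phi}{\varphi}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lpos}{lpos}
\DeclareMathOperator{\Lin}{Lin}

\title[Positively $k$-spanning sets and unneighborly polytopes]
{Marcus's problem on positively $k$-spanning sets and unneighborly polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Steinitz-type result: If a finite family of vectors positively
spans $\R^d$ even after the removal of any one vector, then it has a subfamily
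with the same property of size at most
$\max\{4d,\lfloor (d+2)^2/4\rfloor\}$.

The bound is attained for every $d$. This solves a problem going back to
Marcus (1981) and gives the least number of vertices of an unneighborly
polytope in every dimension. When any $k-1$ vectors may be removed, the optimal
bound is asymptotic to $(1-1/k)^{k-1}d^k/k!$ for fixed $k\ge2$, and has order
$k^{d-2}$ for fixed $d\ge4$.

The main tool is a colorful Radon-type theorem for cones, which we obtain by
splitting off positive bases.
\end{abstract}

\maketitle

\section{Introduction}

A family of vectors \emph{positively spans} a linear space if its non-negative
combinations fill that space. An inclusion-minimal family with this property
is a \emph{positive basis}. A classical theorem of Steinitz \cite{Ste}
(see also \cite{Dav}) bounds the size of such a family:

\begin{prp}[Steinitz theorem]\label{prp:steinitz}
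A positive basis of a $d$-dimensional space has at most $2d$ elements.
\end{prp}

Marcus \cite{Mar81,Mar84} asked for a version of this theorem that tolerates
the loss of vectors. A finite family in $\R^d$, with repetitions allowed, is
\emph{positively $k$-spanning} if it positively spans $\R^d$ after the removal
of any $k-1$ or fewer of its members. Let $f(k,d)$ be the largest size of an
inclusion-minimal positively $k$-spanning family in $\R^d$. Taking $k$ copies
of each of $\pm e_1,\dots,\pm e_d$ gives $f(k,d)\ge 2kd$. Marcus conjectured
that equality holds, and proved the following \cite{Mar81}
(see also \cite[Theorem~3]{Pad}):

\begin{prp}\label{prp:marcus}
$f(2,d)=4d$ for $d\le5$, and $f(2,d)\le d(d+1)/2+5$ for $d\ge5$.
\end{prp}

By Gale duality, the case $k=2$ is a question about graphs of polytopes.
A polytope is \emph{unneighborly} if none of its vertices is adjacent to all
the others. Wotzlaw and Ziegler \cite{WZ} state the two problems side by side:
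find $f(k,d)$, and find the least number of vertices of an unneighborly
polytope of a given dimension. They observed that the illuminated polytopes of
Mani \cite{Man} refute Marcus's conjecture, already for $k=2$ and $d=12$.
These polytopes give about $d^2/4$ vectors, half of the upper bound in
Proposition~\ref{prp:marcus}. To our knowledge, neither bound has been
improved since.

Our main result closes the gap. Put $h(0)=0$ and
\[
h(d)=\max\left\{4d,\ \left\lfloor \frac{(d+2)^2}{4}\right\rfloor\right\}
\quad\text{for } d\ge1 .
\]

\begin{thm}\label{thm:main}
$f(2,d)=h(d)$ for every $d\ge1$.
\end{thm}

In particular, Marcus's conjecture for $k=2$ is true exactly when $d\le11$.
For polytopes we get the following.

\begin{cor}\label{cor:polytopes}
In an $n$-dimensional polytope with $n+1+d$ vertices, all but at most $h(d)$
vertices are adjacent to every other vertex. For every $n\ge2$, the least
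number of vertices of an unneighborly $n$-dimensional polytope is
\[
n+1+\min\left\{\left\lceil \frac{n+1}{3}\right\rceil,\
\left\lceil 2\sqrt n\,\right\rceil\right\}.
\]
\end{cor}

The proof adapts the method by which Ivanov \cite{Iva} obtained a colorful
version of Reay's decomposition of positive bases \cite{Rea}. That method finds
a rainbow family that positively spans a subspace, projects along the subspace,
and continues with the remaining colors, so that the colors used are paid for
by the drop in dimension. Our color classes need not contain the origin in
their convex hulls, so the colorful Carath\'eodory theorem, which drives the
process in \cite{Iva}, is not available. Rado's theorem on independent
transversals takes its place. The outcome is our key statement:

\begin{thm}[Colorful Radon theorem for cones]\label{thm:radon}
Let $S_1,\dots,S_p$ be non-empty finite families (colors) of nonzero vectors in
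$\R^d$ with $\sum_{i=1}^p(|S_i|+1)>h(d)$. Then there are two disjoint
subfamilies $A$ and $B$ of their union that have at most one color in common
and whose positive hulls share a nonzero vector.
\end{thm}

The colors will be the stars of a spanning star forest. Such forests, and the
quantity $\lfloor(d+2)^2/4\rfloor$, are familiar from the theory of critical
hypergraphs started by Erd\H{o}s and Gallai \cite{EG}. Montejano and Oliveros
\cite{MO} applied that theory to Helly-type theorems with tolerance.

Much less was known for $k\ge3$. Wotzlaw \cite{Wot} bounded $f(k,d)$ by means of
Perles's skeleton theorem, but we are not aware of an earlier determination of
the order of growth. We find it in three ranges.

\begin{thm}\label{thm:general}
The function $f$ has the following properties.
\begin{enumerate}
\item For fixed $k\ge2$ and $d\to\infty$,
\[
f(k,d)=\left(1-\frac1k\right)^{k-1}\frac{d^k}{k!}+O(d^{k-1}).
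\]
\item If $2\le k\le d$, then
$\frac1{23}\binom{d+k}{k}\le f(k,d)\le3\binom{d+k}{k}$.
\item If $d\ge4$ and $k\ge2$, then
$\frac{k^{d-2}}{(d-2)!}\le f(k,d)\le7(4dk)^{d-2}$.
\end{enumerate}
\end{thm}

Thus no bound linear in $k$ holds even in $\R^4$. The three lower bounds come
from one construction, a geometric relative of Tuza's examples of set-pair
systems \cite{Tuz}.

\begin{lem}\label{lem:construction}
For $k\ge2$ and $1\le q\le d-1$, one has
$f(k,d)\ge q\binom{d-q+k-2}{k-1}$.
\end{lem}

Here is the plan. Section~\ref{sec:notation} fixes the notation and collects
the standard facts we need. In Section~\ref{sec:upper} we deduce the upper
bound in Theorem~\ref{thm:main}, and its consequences for polytopes, from
Theorem~\ref{thm:radon}. The latter is proved in Section~\ref{sec:radon}.
Section~\ref{sec:optimality} contains the extremal examples and the proof of
Lemma~\ref{lem:construction}. The last section treats
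Theorem~\ref{thm:general}.

\section{Notation, positive bases and tight sets}\label{sec:notation}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$. All families are finite and indexed: equal
vectors with different indices count as different members. The linear hull and
the positive hull of a family $A$ are $\Lin A$ and $\pos A$, where
$\pos\varnothing=\{0\}$. A \emph{rainbow selection} from several families takes
exactly one member of each.

\subsection{Lineality space}
Let $\lpos A=\pos A\cap(-\pos A)$ be the largest linear subspace in $\pos A$.
The next fact is standard. Its first part holds because $\lpos A$ is a face of
$\pos A$; for the second, take $w$ in the relative interior of the dual cone.

\begin{prp}\label{prp:lineality}
Let $A$ be a finite family in $\R^d$ and $L=\lpos A$. Then $A$ contains a
positive basis of $L$, and there is a vector $w$ such that $\iprod{a}{w}>0$ for
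all members $a$ of $A$ outside $L$.
\end{prp}

\subsection{Independent rainbow selections}
We use the following theorem from \cite{Rad}.

\begin{prp}[Rado theorem]\label{prp:rado}
Finite families of vectors $S_j$, $j\in J$, have a linearly independent rainbow
selection if and only if $\dim\Lin\bigcup_{j\in J'}S_j\ge|J'|$ for every
$J'\subset J$.
\end{prp}

\subsection{Tight sets}
Given a family $X$ in $\R^d$ and a vector $\phi$, put
\[
T(\phi)=\{x\in X:\ \iprod{\phi}{x}>0\}.
\]
We will often use that
\begin{equation}\label{eq:support}
\phi\in\pos A\quad\Longrightarrow\quad
T(\phi)\subset\bigcup_{\psi\in A}T(\psi).
\end{equation}

By separation, $X$ is positively $k$-spanning if and only if $|T(\phi)|\ge k$
for all $\phi\ne0$. In this case, a set $T(\phi)$ of size exactly $k$ is called
\emph{tight}, and $\phi$ is its \emph{witness}. A member of $X$ can be removed
without destroying the $k$-spanning property if and only if it lies in no tight
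set. Hence a minimal family is the union of its tight sets. Also, every
positively $k$-spanning subfamily of $X$ contains all tight sets of $X$.
This proves:

\begin{lem}\label{lem:tight}
$f(k,d)$ is the largest possible size of the union of all tight sets of a
positively $k$-spanning family in $\R^d$.
\end{lem}

\section{Proofs of the bounds in Theorem~\ref{thm:main} and
Corollary~\ref{cor:polytopes}}\label{sec:upper}

In this section we take Theorem~\ref{thm:radon} for granted.

\begin{proof}[Proof of the inequality $f(2,d)\le h(d)$]
Let $X$ be positively $2$-spanning in $\R^d$. Its tight sets are the edges of a
graph; let $W$ be their union. Choose an inclusion-minimal set of edges covering
$W$. Each chosen edge has an endpoint lying in no other chosen edge, so these
edges form vertex-disjoint stars. Take one witness for each chosen edge, and let
$S_i$ consist of the witnesses of the $i$-th star. Then
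\[
|W|=\sum_i(|S_i|+1).
\]

Let $A$ and $B$ be disjoint families of witnesses with at most one color in
common. At most one vertex lies both in an edge corresponding to $A$ and in an
edge corresponding to $B$, namely the center of the common star.
By \eqref{eq:support}, every $\phi\in\pos A\cap\pos B$ satisfies
$|T(\phi)|\le1$, and hence $\phi=0$. Theorem~\ref{thm:radon} now yields
$|W|\le h(d)$, and Lemma~\ref{lem:tight} applies.
\end{proof}

We recall the passage to polytopes, which is due to Marcus
(see \cite{Mar84,WZ}). Let $Q$ be an $n$-dimensional polytope with $n+1+d$
vertices, $d\ge1$. Identify the space of affine dependences of its vertices with
$\R^d$. The coefficient at a given vertex is a linear form on this space, that
is, a vector of $\R^d$. These vectors form the \emph{Gale transform} of $Q$,
and $T(\phi)$ corresponds to the set of vertices with a positive coefficient
in the dependence $\phi$.

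\begin{lem}\label{lem:gale}
The Gale transform of $Q$ is positively $2$-spanning, and its tight sets
correspond to the pairs of non-adjacent vertices of $Q$.
\end{lem}
\begin{proof}
A nonzero affine dependence has a positive coefficient. It has at least two,
since no vertex is a convex combination of the others.

If a dependence is positive exactly at $u$ and $v$, then a point of the segment
$[u,v]$ is a convex combination of other vertices, so $[u,v]$ is not an edge.
Conversely, suppose that $[u,v]$ is not an edge. The smallest face containing
$(u+v)/2$ has a third vertex, and $(u+v)/2$ is a convex combination of all
vertices of this face with positive coefficients. Subtracting this combination
from $\frac12u+\frac12v$ gives a nonzero dependence that is non-positive outside
$\{u,v\}$. It is therefore positive exactly at $u$ and $v$.
\end{proof}

The first assertion of Corollary~\ref{cor:polytopes} is trivial for $d=0$, and
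for $d\ge1$ it follows from Lemmas~\ref{lem:tight} and~\ref{lem:gale}.
If $Q$ is unneighborly, we get $d\ge1$ and $n+1+d\le h(d)$. This means that
$n+1\le3d$ or $n\le\lfloor d^2/4\rfloor$. Consequently,
\begin{equation}\label{eq:vertices}
d\ge\min\left\{\lceil(n+1)/3\rceil,\ \lceil2\sqrt n\,\rceil\right\}.
\end{equation}

\section{Proof of Theorem~\ref{thm:radon}}\label{sec:radon}

Call a system of colors $S_1,\dots,S_p$ \emph{separated} if all its vectors are
nonzero, and $\pos A\cap\pos B=\{0\}$ whenever $A$ and $B$ are disjoint
subfamilies with at most one color in common. Empty colors are always
discarded. We must show that a separated system in $\R^d$ satisfies
\begin{equation}\label{eq:goal}
\sum_{i\in[p]}(|S_i|+1)\le h(d).
\end{equation}

A \emph{block} is a non-empty subfamily $E$ such that $\pos E$ is a linear
subspace and every color, with at most one exception, is either contained in $E$
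or disjoint from $E$. We first show that a block can be split off, and then that
a system without blocks contains many linearly independent vectors.

\subsection{Dependences in a separated system}

\begin{lem}\label{lem:dependences}
A separated system has the following properties.
\begin{enumerate}
\item No member lies in the positive hull of the other members.
\item Let a subfamily $D$ contain at most one member of each color, with the
possible exception of one color. If $v\in D$ has a nonzero coefficient in a
linear dependence of $D$, then $v$ belongs to a subfamily of $D$ whose positive
hull is a linear subspace.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $A$ consist of one member and $B$ of all the others.

For (2), write the dependence as
$\sum_{a\in A}\lambda_a a=\sum_{b\in B}\mu_b b$, where $A$ and $B$ are disjoint,
all coefficients are positive, and $v\in A$. Only the exceptional color can
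occur in both $A$ and $B$, so both sides vanish. Hence $-a\in\pos A$ for every
$a\in A$, and $\pos A=\Lin A$.
\end{proof}

\subsection{Projection along a block}

\begin{lem}\label{lem:projection}
Let $E$ be a block of a separated system, and let $L=\pos E$. Then
$|E|\le2\dim L$, and the orthogonal projections onto $L^\perp$ of the members
outside $E$, with their colors, form a separated system.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:dependences}(1), $E$ is a positive basis of $L$, and no member
outside $E$ lies in $L$. So $|E|\le2\dim L$ by Proposition~\ref{prp:steinitz},
and the projections are nonzero.

Let $A$ and $B$ be disjoint families of members outside $E$ with at most one
color in common, and let $a\in\pos A$ and $b\in\pos B$ have the same projection.
At most one color has members both inside and outside $E$. If there is such a
color and it occurs in exactly one of $A$ and $B$, we may assume by symmetry
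that it occurs in $B$. Then $A$ and $B\cup E$ have the same common colors as $A$
and $B$. Since $a-b\in L=\pos E$,
\[
a=b+(a-b)\in\pos A\cap\pos(B\cup E)=\{0\}.
\]
Thus the common projection of $a$ and $b$ is zero.
\end{proof}

\subsection{Systems without blocks}

\begin{lem}\label{lem:noblocks}
If a separated system $S_1,\dots,S_p$ in $\R^d$ has no block, then
$|S_i|+p-1\le d$ for every $i\in[p]$.
\end{lem}
\begin{proof}
We may take $i=1$. The family $S_1$ is linearly independent, since otherwise
Lemma~\ref{lem:dependences}(2) would give a block inside $S_1$.
Let $P$ be the orthogonal projection onto $(\Lin S_1)^\perp$. Call a set
$J\subset\{2,\dots,p\}$ \emph{good} if the families $P(S_j)$, $j\in J$, have a
linearly independent rainbow selection. It suffices to prove that
$\{2,\dots,p\}$ is good.

Suppose not, and let $J$ be an inclusion-minimal set that is not good.
Some subset of $J$ violates the condition in Proposition~\ref{prp:rado}, and by
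minimality this subset is $J$ itself. So the space
\[
M=\Lin\bigcup_{j\in J}P(S_j)
\]
has dimension at most $|J|-1$.

Take any $j\in J$ and any $v\in S_j$. There is a rainbow selection $R$ from the
colors with indices in $J\setminus\{j\}$ such that $P(R)$ is linearly
independent. Then $P(R)$ spans $M$, and hence $v\in\Lin(S_1\cup R)$.
By Lemma~\ref{lem:dependences}(2), $v$ belongs to a subfamily $E_v$ of
$S_1\cup R\cup\{v\}$ whose positive hull is a linear subspace.

Let $E$ be the union of all these families $E_v$. Its positive hull is a sum of
subspaces, and thus a subspace. Moreover, $E$ contains every $S_j$ with
$j\in J$, and it meets no other color except possibly $S_1$. So $E$ is a block,
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radon}]
First note that
\begin{equation}\label{eq:increment}
h(d)\ge h(d-1)+4\quad\text{for } d\ge1.
\end{equation}
This is clear if $h(d-1)=4(d-1)$. Otherwise $d\ge13$, and
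$\lfloor(d+2)^2/4\rfloor-\lfloor(d+1)^2/4\rfloor=\lfloor(d+2)/2\rfloor\ge4$.

We prove \eqref{eq:goal} by induction on $d$. For $d=0$ the system is empty.
Let $d\ge1$, and suppose that there is a block $E$. Put
$m=\dim\pos E\ge1$. Removing $E$ deletes $|E|$ vectors and at most $|E|$ colors.
By Lemma~\ref{lem:projection}, the induction hypothesis and
\eqref{eq:increment},
\[
\sum_{i\in[p]}(|S_i|+1)\le2|E|+h(d-m)\le4m+h(d-m)\le h(d).
\]
If there is no block, Lemma~\ref{lem:noblocks} gives
\[
\sum_{i\in[p]}(|S_i|+1)\le p(d+2-p)\le
\left\lfloor\frac{(d+2)^2}{4}\right\rfloor\le h(d).\qedhere
\]
\end{proof}

\section{Optimality of the bounds}\label{sec:optimality}

\subsection{Unneighborly polytopes}
The examples for $k=2$ are essentially known. The first is a variant of Mani's
construction \cite{Man}, and we include the short proof.

\begin{lem}\label{lem:mani}
Let $p,q\ge1$ and $\max\{2,p\}\le n\le pq$. There is an unneighborly
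$n$-dimensional polytope with at most $n+p+q+1$ vertices, and with exactly that
many if $n=pq$.
\end{lem}
\begin{proof}
Write $n=n_1+\dots+n_p$ with $n_j\in[q]$, and put $r=\max_j n_j$. Take simplices
of dimensions $n_1,\dots,n_p$ in complementary subspaces of $\R^n$, each with
the origin in its relative interior. Their convex hull has $n+p$ vertices, and
its facets are obtained by omitting one vertex of each simplex.

Number the vertices of the $j$-th simplex by $0,\dots,n_j$. For $i=0,\dots,r$,
let $F_i$ be the facet that omits vertex $\min\{i,n_j\}$ of the $j$-th simplex
for every $j$. These facets are distinct, and every vertex is omitted by one of
them. Attach a sufficiently low pyramid to each $F_i$. The new apex is adjacent
only to the vertices of $F_i$, so the resulting polytope is unneighborly.
It has $n+p+r+1$ vertices.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
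We know that $f(2,d)\ge4d$, so let $d\ge12$. Apply Lemma~\ref{lem:mani} with
$p=\lfloor d/2\rfloor$, $q=\lceil d/2\rceil$ and $n=pq$. The Gale transform of
the polytope consists of $n+1+d=\lfloor(d+2)^2/4\rfloor$ vectors in $\R^d$.
By Lemma~\ref{lem:gale}, it is positively $2$-spanning and is covered by its
tight sets.
\end{proof}

\begin{proof}[End of the proof of Corollary~\ref{cor:polytopes}]
It remains to show that \eqref{eq:vertices} is sharp. For
$d=\lceil2\sqrt n\,\rceil$, Lemma~\ref{lem:mani} with $p=\lfloor d/2\rfloor$ and
$q=\lceil d/2\rceil$ gives an example with at most $n+1+d$ vertices.

Examples with $n+1+\lceil(n+1)/3\rceil$ vertices for $n=2,3,4$ are the square,
the octahedron, and the convex hull of the squares $[0,1]^2\times\{0\}$ and
$\{0\}\times[0,1]^2$ in $\R^4$. The join of an unneighborly polytope with a
square is unneighborly, because both are faces of the join. This operation adds
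three dimensions and four vertices, which covers all $n\ge2$.
\end{proof}

\subsection{A construction for all $k$}

\begin{proof}[Proof of Lemma~\ref{lem:construction}]
Put $m=d-q$. Write the points of $\R^d=\R^m\times\R^q$ as $(\alpha;\beta)$, and
let $\sigma=\beta_1+\dots+\beta_q$. Let $I$ be the set of $m$-tuples of
non-negative integers with sum $k-1$, so that $|I|=\binom{m+k-2}{k-1}$.
For $a\in I$ and $j\in[q]$, define a point and a linear form by
\[
\phi_{a,j}=(2^{a_1},\dots,2^{a_m};e_j),\qquad
g_a=\sum_{i\in[m]}2^{-a_i}\alpha_i-m\sigma .
\]
For $b\in I$ we have
$g_a(\phi_{b,j})=\sum_i\left(2^{b_i-a_i}-1-(b_i-a_i)\right)$.
Every summand is non-negative, and a summand with $b_i<a_i$ is at least $1/2$.
Therefore
\begin{equation}\label{eq:g}
g_a(\phi_{a,j})=0,\qquad g_a(\phi_{b,j})\ge\tfrac12\quad\text{for } b\ne a.
\end{equation}

Let $C$ be the positive hull of all the points $\phi_{a,j}$. Identifying vectors
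with linear forms, let $X$ consist of
\begin{enumerate}
\item[(i)] the forms $\alpha_i-2^t\sigma$, where $i\in[m]$ and $0\le t\le k-1$;
\item[(ii)] the forms $\ell_{a,j}=\beta_j-2g_a$, where $a\in I$ and $j\in[q]$;
\item[(iii)] $k$ copies of each of finitely many forms $c_1,\dots,c_N$ chosen so
that $C=\{\phi:\ c_1(\phi)\le0,\dots,c_N(\phi)\le0\}$.
\end{enumerate}
Exactly $k-1$ forms of type (i) are positive at $\phi_{a,j}$.
By \eqref{eq:g}, the only other member of $X$ that is positive there is
$\ell_{a,j}$. In view of Lemma~\ref{lem:tight}, it suffices to check that
$|T(\phi)|\ge k$ for every $\phi=(\alpha;\beta)\ne0$.

If $\phi\notin C$, this follows from (iii). Otherwise, after scaling, $\phi$ is
a convex combination of the points $\phi_{b,j}$, and $\sigma=1$. Suppose that at
most $k-1$ forms of type (i) are positive at $\phi$. Then there is $a\in I$ with
$\alpha_i\le2^{a_i}$ for all $i$, and so $g_a(\phi)\le0$. By \eqref{eq:g}, only
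the points $\phi_{a,j}$, $j\in[q]$, occur in the combination. Hence $k-1$ forms
of type (i) and at least one form $\ell_{a,j}$ are positive at $\phi$.
\end{proof}

\section{Positively $k$-spanning families}\label{sec:general}

In this section we prove Theorem~\ref{thm:general}. An element of a member of a
set system $\F$ is \emph{private} if it lies in no other member of $\F$. For a
finite set system $\T$, let $M_t(\T)$ be the largest size of a subsystem in
which every member has at least $t$ private elements.

The first two lemmas are purely combinatorial. They are close to Tuza's
estimates for set-pair systems \cite{Tuz}, and the second refines Katona's
permutation proof \cite{Kat} of Bollob\'as's inequality \cite{Bol}.

\begin{lem}\label{lem:summation}
If all members of $\T$ have $k$ elements, then
$\left|\bigcup\T\right|\le\sum_{t\in[k]}M_t(\T)$.
\end{lem}
\begin{proof}
Let $u(t)$ be the maximum of $\left|\bigcup\F\right|-t|\F|$ over all
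$\F\subset\T$. Then $u(0)=\left|\bigcup\T\right|$ and $u(k)=0$. For $t\in[k]$,
take a smallest $\F$ at which $u(t-1)$ is attained. Each of its members has at
least $t$ private elements, as otherwise it could be removed without decreasing
the value. Hence $u(t)\ge u(t-1)-|\F|\ge u(t-1)-M_t(\T)$. Now sum over $t$.
\end{proof}

Put
\[
G_j=\max_{0\le a\le d-1}(d-a)\binom{a+j}{j}.
\]

\begin{lem}\label{lem:permutation}
Let $\T$ be a system of $k$-element subsets of a finite set $X$. Assume that for
every $B\subset X$ with $|B|\le k-1$, some set $A\subset X\setminus B$ with
$|A|\le d$ meets all members of $\T$. Then $M_t(\T)\le G_{k-t}$ for $t\in[k]$.
\end{lem}
\begin{proof}
Let every member $T$ of $\F\subset\T$ have a set $P_T$ of $t$ private elements.
Put $Y=X\setminus\bigcup_{T\in\F}P_T$ and $B_T=T\setminus P_T\subset Y$. Among
the sets of size at most $d$ that avoid $B_T$ and meet all members of $\T$,
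choose $A_T$ with $a_T=|A_T\cap Y|$ as small as possible. Since $A_T$ meets
$P_T$, we have $a_T\le d-1$.

Order $Y$ uniformly at random. Let $\F'$ consist of those $T\in\F$ for which all
of $A_T\cap Y$ precedes all of $B_T$. A given $T$ lies in $\F'$ with probability
$\binom{a_T+k-t}{k-t}^{-1}$.

Suppose that $\F'$ is non-empty. Choose $U\in\F'$ for which $A_U\cap Y$ lies in
the shortest initial segment of $Y$. For every $T\in\F'$, the set $A_U$ avoids
$B_T$. It follows that $a_T\le a_U$ and that $A_U$ meets $P_T$. The sets $P_T$
are pairwise disjoint and lie outside $Y$, so $|\F'|\le d-a_U\le d-a_T$ for
every $T\in\F'$. Thus $\sum_{T\in\F'}(d-a_T)^{-1}\le1$ for every ordering.
Taking the expectation, we obtain
\[
\frac{|\F|}{G_{k-t}}\le
\sum_{T\in\F}\frac1{(d-a_T)\binom{a_T+k-t}{k-t}}\le1.\qedhere
\]
\end{proof}

Every positive basis contained in $X$ meets all tight sets, but it may have
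$2d$ elements. Splitting off a lineality space once more brings this number down
to $d$.

\begin{lem}\label{lem:upper}
$f(k,d)\le2kd+G_0+\dots+G_{k-1}$.
\end{lem}
\begin{proof}
Let $X$ be positively $k$-spanning in $\R^d$. Choose a witness $\phi_T$ for each
tight set $T$, and let $L$ be the lineality space of the positive hull of these
witnesses. By Propositions~\ref{prp:lineality} and~\ref{prp:steinitz}, some $2d$
or fewer witnesses positively span $L$. By \eqref{eq:support}, the tight sets
with $\phi_T\in L$ together cover at most $2kd$ members of $X$.

Let $\T$ consist of the remaining tight sets, and take $w$ with
$\iprod{\phi_T}{w}>0$ for all $T\in\T$. If $B\subset X$ and $|B|\le k-1$, then
$w\in\pos(X\setminus B)$. By Carath\'eodory's theorem for cones, $w\in\pos A$
for some $A\subset X\setminus B$ with $|A|\le d$. For $T\in\T$, the witness
$\phi_T$ has a positive inner product with some member of $A$, that is, $A$
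meets $T$. It remains to apply Lemmas~\ref{lem:permutation},
\ref{lem:summation} and~\ref{lem:tight}.
\end{proof}

When $k$ is large compared with $d$, a geometric argument does better.

\begin{lem}\label{lem:sliding}
Let $d\ge3$, and let $\T$ be the system of all tight sets of a positively
$k$-spanning family $X$ in $\R^d$. Then
$M_t(\T)\le4\left(4(d-2)k/t\right)^{d-2}$ for $t\in[k]$.
\end{lem}
\begin{proof}
Put $s=\lceil t/(d-2)\rceil$, so that $s\le k$ and $(d-2)(s-1)\le t-1$.
For $0\le j\le d-2$, call a family $\Phi$ of nonzero vectors
\emph{$j$-admissible} if $\dim\Lin\Phi\le d-j$ and, for every $\phi\in\Phi$,
\begin{enumerate}
\item $|T(\phi)|\le k+j(s-1)$;
\item at most $k-t+j(s-1)$ elements of $T(\phi)$ are non-private, that is,
belong to $T(\psi)$ for another member $\psi$ of $\Phi$.
\end{enumerate}
In such a family $|T(\phi)|<2k$. Since $|T(\phi)|\ge k$, each $T(\phi)$ has at
least $t-j(s-1)$ private elements. This number is at least $1$, and it is at
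least $s$ if $j\le d-3$.

The witnesses of a subsystem counted by $M_t(\T)$ form a $0$-admissible family.
So it suffices to show that a $j$-admissible family has at most
$N_j=4(4k/s)^{d-2-j}$ members. We use downward induction on $j$.

If $j=d-2$, then $\Phi$ lies in a plane, and by \eqref{eq:support} no member
lies in the positive hull of the others. Among five directions in the plane,
some three consecutive ones fit in an angle smaller than $\pi$. Hence
$|\Phi|\le4$.

Let $j\le d-3$, and fix $\phi_0\in\Phi$. At most one member of $\Phi$ is a
negative multiple of $\phi_0$. Remove it and $\phi_0$, and call the rest
$\Phi^*$. For $\phi\in\Phi^*$ and $x\in T(\phi_0)\setminus T(\phi)$, define
$\theta(\phi,x)\ge0$ by
\[
\iprod{\phi+\theta(\phi,x)\phi_0}{x}=0 .
\]
For each $\phi$ there are at least $s$ such elements $x$, because $T(\phi_0)$
has at least $s$ private elements. Assign to $\phi$ the $s$ elements with the
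smallest values of $\theta(\phi,x)$, breaking ties arbitrarily. Some
$x\in T(\phi_0)$ is assigned to at least $s|\Phi^*|/(2k)$ members $\phi$. Let
$\Phi'$ consist of the vectors $\phi'=\phi+\theta(\phi,x)\phi_0$ for these
members.

We claim that $\Phi'$ is $(j+1)$-admissible. Its members are nonzero and lie in
$\Lin\Phi\cap x^\perp$, which is a proper subspace of $\Lin\Phi$ since
$\iprod{\phi_0}{x}>0$. The set $T(\phi')\setminus T(\phi)$ consists of those
$y\in T(\phi_0)\setminus T(\phi)$ with $\theta(\phi,y)<\theta(\phi,x)$, so it
has at most $s-1$ elements. This gives (1). A private element of $T(\phi)$ lies
in no other set $T(\psi')$, because $T(\psi')\subset T(\psi)\cup T(\phi_0)$.
So the number of non-private elements grows by at most $s-1$, which gives (2).

By induction, $|\Phi|\le2+(2k/s)N_{j+1}\le(4k/s)N_{j+1}=N_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
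We will use the estimate
\begin{equation}\label{eq:G}
G_j\le\sum_{b=0}^{d-1}\binom{b+j}{j}=\binom{d+j}{j+1}.
\end{equation}

(1) Put $c_k=(1-1/k)^{k-1}/k!$. By the inequality of arithmetic and geometric
means,
\[
G_{k-1}\le\max_{0\le a\le d-1}\frac{(d-a)(a+k-1)^{k-1}}{(k-1)!}
\le c_k(d+k-1)^k .
\]
By \eqref{eq:G}, the other terms in Lemma~\ref{lem:upper} are $O(d^{k-1})$.
In the other direction, Lemma~\ref{lem:construction} with
$q=\lfloor d/k\rfloor$ gives
\[
f(k,d)\ge\frac{q(d-q)^{k-1}}{(k-1)!}=c_kd^k-O(d^{k-1}).
\]

(2) Lemma~\ref{lem:upper} and \eqref{eq:G} give
$f(k,d)\le2kd+\binom{d+k}{k}\le3\binom{d+k}{k}$. For the lower bound, take
$q=\lfloor d/k\rfloor\ge1$ again. Then $(d+k)/k\le3q$ and
$\frac{q+1}{d+1}\le\frac{q+1}{qk+1}\le\frac2{k+1}$.
By Lemma~\ref{lem:construction},
\[
\frac{f(k,d)}{\binom{d+k}{k}}\ge
\frac{qk}{d+k}\prod_{i\in[k-1]}\left(1-\frac{q+1}{d+i}\right)
\ge\frac13\left(\frac{k-1}{k+1}\right)^{k-1}\ge\frac1{3e^2}>\frac1{23}.
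\]

(3) Lemma~\ref{lem:construction} with $q=1$ gives
$f(k,d)\ge\binom{k+d-3}{d-2}\ge k^{d-2}/(d-2)!$.
By Lemmas~\ref{lem:tight}, \ref{lem:summation} and~\ref{lem:sliding}, for all
$d\ge3$,
\begin{equation}\label{eq:fixed}
f(k,d)\le4\bigl(4(d-2)k\bigr)^{d-2}\sum_{t\in[k]}t^{2-d}.
\end{equation}
For $d\ge4$ the last sum is less than $\pi^2/6<7/4$.
\end{proof}

For $d=3$, inequality \eqref{eq:fixed} leaves a logarithmic gap:
$6k\le f(k,3)\le16k(1+\ln k)$. We expect that $f(k,3)$ grows linearly in $k$,
but we have not proved this.

\end{document}
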